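\documentclass[10pt]{amsart}

\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbf P}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[Schur's problem for Latt\`es maps]{Schur's Problem for Latt\`es Maps: Classification over $\Q$ and Uniformity over Number Fields}
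\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all Latt\`es maps $f\in\Q(X)$ that permute $\PP^1(\F_p)$ for
infinitely many primes $p$.  The map induced on $x$-coordinates by
multiplication by $k$ on an elliptic curve $E/\Q$ lacks this property exactly
when a curve isogenous to $E$ has a nonzero $k$-torsion point with rational
$x$-coordinate, or $6\mid k$ and $j(E)$ lies in one of two explicit rational
families, or $10\mid k$ and $j(E)$ lies in a third.  This gives the exact form
of a conjecture of Odaba\c{s}, previously known for curves with complex
multiplication.  For maps with three postcritical points the answer depends
only on the signature, the degree, and the discriminant of the postcritical
set, and it includes an obstruction at $21$.  We also prove that, over a fixed
number field and for fixed $r$, whether the group orders of an elliptic curve
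over the degree-$r$ extensions of the residue fields are infinitely often prime
to $k$ depends only on $\gcd(k,M)$, where $M$ is independent of the curve.  For
$r=1$ this extends to all number fields the finite-level criterion of Lee,
Mayle, and Rakvi for congruence obstructions in Koblitz's conjecture.  All
results are unconditional.
\end{abstract}

\maketitle

\section{Introduction}

Let $f\in\Q(X)$ have degree greater than one.  We call $f$ \emph{arithmetically
exceptional} if its reduction permutes $\PP^1(\F_p)$ for infinitely many primes
$p$.  Schur's problem asks which functions have this property.

We call $f$ a \emph{Latt\`es map} if $f\circ\pi=\pi\circ\varphi$ for some
complex curve $C$ of genus one and nonconstant morphisms $\pi:C\to\PP^1$ and
$\varphi:C\to C$.  By \cite[\S\S3--4]{Mil06}, one can take for $\pi$ the
quotient by a cyclic group of order $m\in\{2,3,4,6\}$.  Its branch locus is then
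the postcritical set $P_f$, and its ramification indices form the
\emph{signature} of $f$, which is respectively
\[
 (2,2,2,2),\qquad(3,3,3),\qquad(2,4,4),\qquad(2,3,6).
\]
The basic examples come from an elliptic curve $E/\Q$ and an integer
$k\geqslant2$.  They are the maps $L_{E,k}\in\Q(X)$ of degree $k^2$ defined by
\[
 L_{E,k}(x(P))=x([k]P).
\]

Our first theorem decides Schur's problem for these maps.  Define three sets of
rational numbers by
\[
\begin{aligned}
 \mathcal J_1&:=\{2^{10}3^3u^3(1-4u^3):u\in\Q^\times\},\\
 \mathcal J_2&:=\{27(1-u^2)^3(3+u^2)^3/u^6:u\in\Q^\times\},\\
 \mathcal J_3&:=\{(t^2+10t+5)^3/t:t\in\Q^{\times2}\cup5\,\Q^{\times2}\}.
\end{aligned}
\]

\begin{theorem}[Classification for multiplication maps]
\label{thm:main}
Let $E/\Q$ be an elliptic curve and let $k\geqslant2$.  Then $L_{E,k}$ is
arithmetically exceptional if and only if none of the following holds:
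\begin{enumerate}
\item[\textup{(i)}] for some prime $\ell\mid k$, a curve $\Q$-isogenous to $E$
has a point of order $\ell$ with rational $x$-coordinate;
\item[\textup{(ii)}] $6\mid k$ and $j(E)\in\mathcal J_1\cup\mathcal J_2$;
\item[\textup{(iii)}] $10\mid k$ and $j(E)\in\mathcal J_3$.
\end{enumerate}
\end{theorem}

A point with rational $x$-coordinate is rational on a quadratic twist.  Hence
$\ell\leqslant7$ in (i), by Mazur's theorem \cite{Maz77}.

\begin{corollary}[Six test maps]
\label{cor:six}
The map $L_{E,k}$ is arithmetically exceptional if and only if $L_{E,d}$ is
arithmetically exceptional for every $d\in\{2,3,5,6,7,10\}$ dividing $k$.  For
each $\ell\in\{3,5\}$ there are curves $E/\Q$ with infinitely many distinct
$j$-invariants for which $L_{E,2}$ and $L_{E,\ell}$ are arithmetically
exceptional but $L_{E,2\ell}$ is not.
\end{corollary}

The second theorem covers every Latt\`es map over $\Q$.

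\begin{theorem}[Classification for all signatures]
\label{thm:all}
Let $f\in\Q(X)$ be a Latt\`es map of degree $n$.
\begin{enumerate}
\item[\textup{(1)}] In signature $(2,2,2,2)$, let $E$ be the Jacobian of a
double cover of $\PP^1$ over $\Q$ branched at $P_f$.  Then $f$ is
arithmetically exceptional if and only if $L_{E,n}$ is.
\item[\textup{(2)}] In signature $(2,4,4)$, $f$ is arithmetically exceptional
if and only if $n$ is odd.
\item[\textup{(3)}] In signature $(2,3,6)$, $f$ is arithmetically exceptional
if and only if $\gcd(n,6)=1$.
\item[\textup{(4)}] In signature $(3,3,3)$, let $D\in\Q^\times/\Q^{\times2}$ be
the discriminant of a rational binary cubic form vanishing on $P_f$.  Then $f$
fails to be arithmetically exceptional exactly when $2\mid n$, or $3\mid n$ and
$D\in\{1,-3\}$, or $21\mid n$ and $D\in\{-7,21\}$.
\end{enumerate}
\end{theorem}

The existence of a finite test is not special to $\Q$.  For an elliptic curve
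$E$ over a number field $K$ and a prime $\mathfrak p$ of good reduction, let
$N_r(E,\mathfrak p)$ be the number of points of the reduced curve over the
degree-$r$ extension of the residue field.  By \cite[Corollary~2.6]{Bell22},
for almost all $\mathfrak p$,
\begin{equation}
\label{eq:criterion}
 L_{E,k}\text{ permutes }\PP^1(\F_{\mathfrak p})
 \Longleftrightarrow
 \gcd(k,N_2(E,\mathfrak p))=1.
\end{equation}

\begin{theorem}[A uniform modulus over number fields]
\label{thm:uniform}
Let $K$ be a number field and let $r\geqslant1$.  There is an integer $M$,
depending only on $r$ and on the degree and class number of $K$, such that for
every elliptic curve $E/K$ and every $k\geqslant1$ the following are
equivalent:
\begin{enumerate}
\item[\textup{(i)}] $N_r(E,\mathfrak p)$ is prime to $k$ for infinitely many
$\mathfrak p$;
\item[\textup{(ii)}] $N_r(E,\mathfrak p)$ is prime to $\gcd(k,M)$ for
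infinitely many $\mathfrak p$.
\end{enumerate}
\end{theorem}

The case $r=2$ concerns Latt\`es maps over $K$.  The case $r=1$ shows that one
modulus, depending only on $K$, detects all congruence obstructions in Zywina's
refinement \cite{Zyw11} of Koblitz's conjecture on prime values of
$N_1(E,\mathfrak p)$.

For polynomials, Schur's problem was solved by Fried \cite{Fri70}; see also
Turnwald \cite{Tur95}.  Guralnick--M\"uller--Saxl \cite{GMS03} determined the
possible types of indecomposable arithmetically exceptional rational functions.
Apart from the R\'edei and Dickson families and finitely many sporadic degrees,
these come from isogenies of elliptic curves.  They also showed that the
property is not preserved by composition \cite[Theorem~1.6]{GMS03}, so the
indecomposable case does not decide it for composite $k$.  Over a single finite
field, permutation criteria are due to K\"u\c{c}\"uksakall{\i} \cite{Kuc14} for
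curves with complex multiplication (CM), to Bell et al.\ \cite{Bell22} for
multiplication maps, and to Fan \cite{Fan26} for quotients of equivariant
isogenies.  We use the last of these to prove Theorem~\ref{thm:all}.

In a 2023 thesis, Odaba\c{s} conjectured that $L_{E,k}$ is arithmetically
exceptional precisely when $E$ has no nonzero $k$-torsion point with rational
$x$-coordinate; see \cite[Conjecture~1]{PSS26}.
Panraksa--Samart--Sriwongsa \cite{PSS26} settled the CM case: the statement
holds except when the CM field is $\Q(\sqrt{-11})$ and $6\mid k$.  Without CM
they obtained partial results and a counterexample, and they proposed an
isogeny-invariant reformulation.  Their exceptional CM curve is the member
$u=3$ of $\mathcal J_2$.  The family $\mathcal J_1$ is due to Brau--Jones
\cite{BJ16}, who found it while studying the inclusion
$\Q(E[2])\subseteq\Q(E[3])$.

The closest work on group orders concerns $r=1$.  Lee--Mayle--Rakvi
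\cite{LMR26} classified the congruence obstructions of non-CM curves over $\Q$
by a computer search followed by the determination of rational points on
modular curves, and they showed that $M=210$ suffices there.
Campagna--Jones--Pappalardi--Stevenhagen \cite{CJPS26} classified the
obstructing groups of level $2\ell$.  Like \cite[\S3]{LMR26}, we remove primes
from a minimal obstruction by means of fibre products and ramification.  The
problem for $r=2$ is a different one, since both eigenvalues $1$ and $-1$ must
be avoided at every prime.

What is new here is the classification for all curves without CM, its extension
to all Latt\`es maps over $\Q$, and the uniform theorem over number fields.
Condition (i) of Theorem~\ref{thm:main} is the isogeny-invariant form of
Odaba\c{s}'s torsion condition.  Corollary~\ref{cor:six} shows that it misses
infinitely many non-CM curves at each of the levels $6$ and $10$, and the
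theorem shows that it misses nothing else.

Serre's uniformity question is open, so we cannot assume that the Galois
representation on $E[\ell]$ is surjective for large $\ell$.  Instead we use
inertia at $\ell$ to find Galois elements that act as scalars on $E[\ell]$ and
do not disturb the other primes.  Over $\Q$ this leaves only
$2,3,5,7,13$ and at most one further prime.  We treat these by local arguments
and a few known results on modular curves, without a computer search.

Section~\ref{sec:uniform} translates the problem into group theory and proves
Theorem~\ref{thm:uniform}.  Section~\ref{sec:families} identifies the three
families.  Sections~\ref{sec:small} and~\ref{sec:large} show that there are no
other obstructions, first for the primes $2,3,5$ and then in general.
Theorem~\ref{thm:all} is proved in Section~\ref{sec:all}, and
Section~\ref{sec:examples} contains examples.

\section{Obstructed sets of primes and the uniform modulus}
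\label{sec:uniform}

In this section we give conditions under which a prime cannot belong to a
minimal obstruction, and we deduce Theorem~\ref{thm:uniform}.

\subsection{Free elements}

Fix $E/K$ and $r\geqslant1$, and put $\Gamma:=\Gal(\bar K/K)$.  Let
$\rho_\ell:\Gamma\to\GL_2(\F_\ell)$ be the \emph{semisimplification} of the
action on $E[\ell]$.  It depends only on the $K$-isogeny class of $E$.  Write
$\bar\rho_\ell$ for the associated projective representation and
$\omega_\ell=\det\rho_\ell$ for the cyclotomic character.

\begin{definition}[Free elements and obstructed sets]
An element $\sigma\in\Gamma$ is \emph{free at $\ell$} if
$\rho_\ell(\sigma)^r-1$ is invertible.  It is \emph{free at} a finite set $S$
of primes if it is free at each of them.  We call $S$ \emph{obstructed} if no
element is free at $S$.
\end{definition}

For $\mathfrak p\nmid\ell$ of good reduction,
$N_r(E,\mathfrak p)\equiv\det(1-\rho_\ell(\mathrm{Frob}_{\mathfrak p})^r)
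\pmod\ell$.  By Chebotarev's theorem, $N_r(E,\mathfrak p)$ is therefore
infinitely often prime to $k$ if and only if the set of prime divisors of $k$
is not obstructed.

Given $\ell\in S$, let $H_\ell\triangleleft\Gamma$ consist of the $\gamma$ such
that, for every $\ell'\in S\setminus\{\ell\}$, the matrix $\rho_{\ell'}(\gamma)$
is a scalar whose $r$th power is $1$.  Multiplication by $H_\ell$ preserves
freeness at $S\setminus\{\ell\}$.  We call $\ell$ \emph{removable} if every
coset of $H_\ell$ contains an element free at $\ell$.  A minimal obstructed set
has no removable prime.

We use Dickson's classification \cite[\S2]{Ser72} in the following form.  As
$\rho_\ell$ is semisimple, its image either contains $\SL_2(\F_\ell)$ or has
order prime to $\ell$.  In the second case $\bar\rho_\ell(\Gamma)$ is cyclic,
dihedral, $A_4$, $S_4$, or $A_5$.  We count the Klein four group as dihedral.

\begin{lemma}[Action of inertia]
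\label{lem:inertia}
Let $\tau$ lie in an inertia group at a finite place $v$, and let $v\nmid\ell$.
\begin{enumerate}
\item[\textup{(1)}] If $v(j(E))\geqslant0$, then $\tau$ acts on $E[\ell]$
through an automorphism of the potential good reduction that does not depend on
$\ell$.  This automorphism has order $1,2,3,4$, or $6$.  If the order is
divisible by $3$, then $v(j(E))>0$.
\item[\textup{(2)}] If $v(j(E))<0$, then $\tau$ acts on $E[\ell]$ as a
unipotent element up to sign.
\end{enumerate}
In particular $\rho_\ell(\tau)^{12}$ is unipotent.  Moreover, if $K=\Q$ and
$\ell$ is odd, and if $v_p(j(E))$ is negative and prime to $\ell$ for some
prime $p$, possibly equal to $\ell$, then $\ell$ divides $[\Q(E[\ell]):\Q]$.
\end{lemma}

\begin{proof}
Part (1) follows from \cite[\S2]{ST68}, because an elliptic curve with an
automorphism of order $3$ has $j=0$.  In the other cases $E$ is locally a
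quadratic twist of a Tate curve whose parameter $q$ has valuation $-v(j(E))$.
The $\ell$-division field of that curve is generated by $\zeta_\ell$ and
$q^{1/\ell}$.
\end{proof}

\subsection{Removable primes}

\begin{lemma}[Large image]
\label{lem:full}
Let $\ell\in S$ satisfy $\ell>r$ and $\rho_\ell(\Gamma)\supseteq\SL_2(\F_\ell)$.
If $\ell\geqslant7$, or if $\ell=5$ and $K=\Q$, then $\ell$ is removable.
\end{lemma}

\begin{proof}
For $\ell'\ne\ell$, a nonabelian composition factor of $\rho_{\ell'}(\Gamma)$
is either $\PSL_2(\F_{\ell'})$ or comes from a projective image $A_5$.  The
latter is impossible over $\Q$, where the determinant modulo squares is a
nontrivial character of the projective image for odd $\ell'$.  Hence
$\PSL_2(\F_\ell)$ is not a composition factor of $\Gamma/H_\ell$.  It is
therefore a composition factor of the normal subgroup $\rho_\ell(H_\ell)$,
which must then contain $\SL_2(\F_\ell)$.  A nonfree matrix of determinant $d$
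has trace $\zeta+d/\zeta$ with $\zeta^r=1$.  This excludes at most $r$ traces,
while all $\ell$ traces occur in each coset of $\SL_2(\F_\ell)$.
\end{proof}

\begin{lemma}[Scalars from determinants]
\label{lem:scalars}
Let $\ell\in S$.
\begin{enumerate}
\item[\textup{(1)}] If $\gamma\in H_\ell$ and $\bar\rho_\ell(\gamma)$ is
conjugate to its inverse in $\bar\rho_\ell(\Gamma)$, then $\rho_\ell(H_\ell)$
contains one of the scalars $\pm\omega_\ell(\gamma)$.
\item[\textup{(2)}] If $\rho_\ell(H_\ell)$ contains a scalar $c$ with
$c^{2r}\ne1$, then $\ell$ is removable.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $h=\rho_\ell(\gamma)$.  There are $w\in\rho_\ell(\Gamma)$ and a scalar $c$
with $whw^{-1}=ch^{-1}$.  Then $c=h\cdot whw^{-1}$ lies in $\rho_\ell(H_\ell)$,
and taking determinants gives $c^2=\omega_\ell(\gamma)^2$.  This proves (1).
In (2), the powers $c^{ir}$ take at least three values.  Each of the two
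eigenvalues $\alpha$ of $\rho_\ell(\sigma)$ satisfies $(c^i\alpha)^r=1$ for at
most one of these values.
\end{proof}

\subsection{The bound over number fields}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Let $d$ and $h$ be the degree and class number of $K$.  It suffices to bound
the members of a minimal obstructed set $S$ in terms of $r,d,h$, for then $M$
may be taken to be the product of the primes up to that bound.

Put $b=\max(5,r)$ and $e=12\cdot b!$.  By Lemma~\ref{lem:full}, the group
$\rho_{\ell'}(\Gamma)$ has order prime to $\ell'$ for each $\ell'\in S$ with
$\ell'>b$.  Fix $\ell\in S$ with $\ell>b$.  Lemma~\ref{lem:inertia} shows that
$\tau^e\in H_\ell$ for every inertia element $\tau$ above $\ell$.  Hence
\begin{equation}
\label{eq:index}
 [\F_\ell^\times:\omega_\ell(H_\ell)]\leqslant de.
\end{equation}

Suppose that $\bar\rho_\ell(\Gamma)$ is not cyclic.  In a dihedral group and in
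$A_4$, $S_4$, and $A_5$, every cube is conjugate to its inverse.  As $\ell$ is
not removable, Lemma~\ref{lem:scalars} gives $\omega_\ell(\gamma)^{6r}=1$ for
all $\gamma\in H_\ell$.  Thus $\ell-1\leqslant6rde$.

Otherwise $\rho_\ell(\Gamma)$ is abelian, and $\rho_\ell=\chi_1\oplus\chi_2$
over $\F_{\ell^2}$.  If both groups $\chi_i^r(H_\ell)$ had order at least $3$,
the nonfree elements would fill at most two thirds of any coset of $H_\ell$.
So we may assume that $\chi_1^{2r}$ is trivial on $H_\ell$.  If $\chi_1$ does
not take values in $\F_\ell$, then $\chi_2=\chi_1^\ell$.  In that case
$\omega_\ell^{2r}$ is trivial on $H_\ell$, and \eqref{eq:index} bounds $\ell$.

Finally, let $\chi_1$ take values in $\F_\ell$.  The character $\chi_1^{2re}$
is unramified above $\ell$ because $\tau^e\in H_\ell$.  It is unramified at the
other finite places by Lemma~\ref{lem:inertia}, and at the infinite places
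because it is a square.  Hence $\chi_1^{2reh}=1$.  So $E$ or an isogenous curve
has a point of order $\ell$ over a number field of degree at most $2rehd$.
Merel's theorem \cite{Mer96} bounds the order of such a point in terms of this
degree.
\end{proof}

\section{Obstructions over $\Q$ and the three families}
\label{sec:families}

From here on $K=\Q$ and $r=2$, so $\sigma$ is free at $\ell$ when
$\rho_\ell(\sigma)$ has no eigenvalue $\pm1$.  We show that each condition in
Theorem~\ref{thm:main} is an obstruction, and we express it in terms of the
$\rho_\ell$.

\subsection{Notation and results used}

We call $\ell$ \emph{reducible} if $\rho_\ell=\chi_1\oplus\chi_2$ over
$\F_\ell$.  Condition (i) of Theorem~\ref{thm:main} holds at $\ell$ if and only
if $\ell$ is reducible and some $\chi_i^2$ is trivial.  In that case $\{\ell\}$
is obstructed.  For $\ell\leqslant3$ the condition is just reducibility.  If
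$5$ is reducible, put $\psi_i:=\chi_i^2$; then $\sigma$ is free at $5$ exactly
when $\psi_1(\sigma)=\psi_2(\sigma)=-1$.

Let $\Delta$ be the discriminant of $E$.  Write $\delta_E$, $\kappa_3$, and
$\kappa_5$ for the characters of $\Q(\sqrt\Delta)$, $\Q(\sqrt{-3})$, and
$\Q(\sqrt5)$.  Thus $\psi_1\psi_2=\kappa_5$.  If $j(E)\ne1728$, then $\Delta$
and $j(E)-1728$ agree modulo squares.  An element is free at $2$ exactly when
its image in $\GL_2(\F_2)=S_3$ has order $3$, and this forces $\delta_E=1$.

View $\bar\rho_3:\Gamma\to S_4$ as the action on the four roots of the
$3$-division polynomial.  An element is free at $3$ exactly when it fixes no
root.  The sign of $\bar\rho_3$ is $\kappa_3$, and complex conjugation acts as
a transposition.  If $\rho_3$ is irreducible, then $\bar\rho_3(\Gamma)$ is
therefore conjugate to one of
\[
 W:=\langle(12),(34)\rangle,\qquad D_4:=\langle W,(13)(24)\rangle,\qquad S_4.
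\]
For image $W$, let $\varepsilon_1,\varepsilon_2$ be the sign characters of the
two orbits.  Then $\varepsilon_1\varepsilon_2=\kappa_3$, and freeness at $3$
means $\varepsilon_1=\varepsilon_2=-1$.  For image $D_4$, let $\beta$ be the
quadratic character with kernel $\bar\rho_3^{-1}(W)$.  If $V\triangleleft S_4$
is the normal Klein group, then $\bar\rho_3$ modulo $V$ cuts out
$\Q(\zeta_3,\Delta^{1/3})$ \cite[\S5.3]{Ser72}.

We need five known results on modular curves.
\begin{enumerate}
\item[(M1)] An elliptic curve over a quadratic field has no point of prime
order greater than $13$ \cite{Kam92}.
\item[(M2)] At most one prime $\ell\geqslant5$ is reducible for $E/\Q$.  Either
$\ell\in\{5,7,13\}$, or $(\ell,j(E))$ occurs in the following table
\cite{Maz78,Ken82}; see \cite[Table~4]{LR13}.
\[
\begin{array}{c|l||c|l}
11&-2^{15},\ -11^2,\ -11\cdot131^3&43&-2^{18}3^35^3\\
17&-17^2101^3/2,\ -17\cdot373^3/2^{17}&67&-2^{15}3^35^311^3\\
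19&-2^{15}3^3&163&-2^{18}3^35^323^329^3\\
37&-7\cdot11^3,\ -7\cdot137^32083^3&&
\end{array}
\]
\item[(M3)] A non-CM curve with rational $j$-invariant has no cyclic isogeny of
degree $91$ or $259$ over a quadratic field \cite[Theorem~1]{Vuk22}.
\item[(M4)] If neither $\rho_5|_{\Q(\sqrt5)}$ nor $\rho_3|_{\Q(\sqrt{-3})}$ is
absolutely irreducible, then $E$ is isogenous to a curve whose $j$-invariant is
$0$, $(11/2)^3$, or $\pm5\cdot29^3/2^5$.  This is due to Elkies
\cite[Lemma~7.2.3]{CDT99}.
\item[(M5)] The Jacobian of $X_1(2,26)$ has rank zero over $\Q$
\cite[Theorem~4.1]{DS17}.
\end{enumerate}

\subsection{The two families of level six}

In this subsection $\rho_2$ and $\rho_3$ are irreducible.  Then
$j(E)\ne0,1728$, so $E$ has a model $y^2=x^3+Ax+B$ with $AB\ne0$.  The first
lemma is essentially in \cite{BJ16}; we prove the form that we need.

\begin{lemma}[The cubic coincidence]
\label{lem:J1}
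One has $j(E)\in\mathcal J_1$ if and only if
$\Q(E[2])=\Q(\zeta_3,\Delta^{1/3})$.  In that case $\{2,3\}$ is obstructed.
\end{lemma}

\begin{proof}
Both conditions imply $\Delta\in-3\Q^{\times2}$; for the first, note that
$j-1728=-1728(8u^3-1)^2$.  We may therefore write $4A^3+27B^2=27s^2$ with
$s\in\Q^\times$.  Put $\theta=(s-B)/2$ and $z=\theta/s$.  Cardano's formula
gives $\Q(E[2])=\Q(\zeta_3,\theta^{1/3})$, and
\[
 s^2z(z-1)=-A^3/27,\qquad \Delta=-432s^2,\qquad j(E)=6912\,z(1-z).
\]
Modulo cubes we obtain $s\equiv z(z-1)$, $\theta\equiv z^2(z-1)$, and
$\Delta\equiv2z^2(z-1)^2$.  By Kummer theory the two fields agree exactly when
$\theta\equiv\Delta^{\pm1}$, that is, when $1-z$ or $z$ has the form $4u^3$.
Since $j(E)$ determines $\{z,1-z\}$, this is equivalent to
$j(E)\in\mathcal J_1$.

If the fields agree, an element free at $2$ has order $3$ in $S_4/V$.  It acts
on the four roots as a $3$-cycle, so it is not free at $3$.
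\end{proof}

\begin{lemma}[The quadratic coincidence]
\label{lem:J2}
One has $j(E)\in\mathcal J_2$ if and only if $\bar\rho_3(\Gamma)=W$ and
$\delta_E\in\{\varepsilon_1,\varepsilon_2\}$.  In that case $\{2,3\}$ is
obstructed.
\end{lemma}

\begin{proof}
The second condition says that there is a rational factorization
\[
 x^4+2Ax^2+4Bx-A^2/3=(x^2+sx+At/3)(x^2-sx-A/t)
\]
whose first factor has discriminant in $\Delta\Q^{\times2}$.  Comparing
coefficients, the factorization is equivalent to
\begin{equation}
\label{eq:factor}
 s^2=\frac{A(t^2-6t-3)}{3t},\qquad 4B=-\frac{sA(t^2+3)}{3t}.
\end{equation}
The identity $64t^3+(t^2-6t-3)(t^2+3)^2=(t+1)^3(t-3)^3$ then gives
\[
 \Delta=-\frac{A^3(t+1)^3(t-3)^3}{t^3},\qquad
 j(E)=\Bigl(\frac{48t}{(t+1)(t-3)}\Bigr)^3.
\]
The first factor has discriminant $-A(t+1)^2/t$.  This lies in
$\Delta\Q^{\times2}$ exactly when $(t-3)/(t+1)=u^2$ for some $u\in\Q^\times$.
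Substituting $t=(3+u^2)/(1-u^2)$ gives the formula defining $\mathcal J_2$.

Conversely, let $j(E)\in\mathcal J_2$.  Then $u\ne\pm1$, as $j(E)\ne0$.  Define
$t$ as above, put $s=t^2-6t-3$ and $A=3ts$, and define $B$ by
\eqref{eq:factor}.  This produces a quadratic twist of $E$ with the required
factorization, and the condition is invariant under such twists.

Finally, an element free at $2$ and $3$ has $\delta_E=1$ and
$\varepsilon_1=\varepsilon_2=-1$.
\end{proof}

\subsection{Isogenies of degree five and thirteen}

The curves $X_0(5)$ and $X_0(13)$ have rational parameters $t$ with
$j=J_\ell(t)$, where \cite[Table~3]{LR13}
\[
 J_5(t)=\frac{(t^2+10t+5)^3}{t},\qquad
 J_{13}(t)=\frac{(t^2+5t+13)(t^4+7t^3+20t^2+19t+1)^3}{t}.
\]
With $q_5=t^2+22t+125$ and $q_{13}=t^2+6t+13$, one has
\begin{equation}
\label{eq:1728}
\begin{aligned}
 J_5-1728&=q_5\cdot(t^2+4t-1)^2/t,\\
 J_{13}-1728&=q_{13}\cdot(t^6+10t^5+46t^4+108t^3+122t^2+38t-1)^2/t.
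\end{aligned}
\end{equation}
Neither $J_5$ nor $J_{13}$ takes the value $0$ or $1728$ on $\Q^\times$.

\begin{lemma}[Subcovers of $X_1(\ell)\to X_0(\ell)$]
\label{lem:subcovers}
For $\ell\in\{5,13\}$, the quadratic subcover of $X_1(\ell)\to X_0(\ell)$ has
function field $\Q(t,\sqrt{q_\ell})$.  For $\ell=13$, the cubic subcover is
given by
\begin{equation}
\label{eq:cubic}
 t=\frac{v^3-4v^2+v+1}{v(v-1)}.
\end{equation}
\end{lemma}

\begin{proof}
The cover is Galois over $\Q$ with group $\F_\ell^\times/\{\pm1\}$.  It is
branched only at the elliptic points.  These are the zeros of $q_\ell$, with
index $2$, and for $\ell=13$ the zeros of $t^2+5t+13$, with index $3$.  The
cusp $t=\infty$ has width $\ell$.  It corresponds to the Tate curve with
parameter $q^\ell$ and the subgroup generated by the rational point $q$, so it
splits completely.

A cyclic cover of $\PP^1$ of given degree with two given branch points is
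determined up to a constant twist, and a completely split rational point fixes
the twist.  The cover $y^2=q_\ell(t)$ has the right branch points and splits at
infinity.  The map \eqref{eq:cubic} is invariant under $v\mapsto1/(1-v)$, has
the rational poles $0,1,\infty$, and satisfies
$t^2+5t+13=(v^2-v+1)^3/(v^2-v)^2$.
\end{proof}

Suppose that $E$ has a rational subgroup of order $\ell\in\{5,13\}$, with
character $\chi$ and parameter $t\in\Q^\times$.  Then $\Gamma$ acts on the
fibre of $X_1(\ell)$ above $t$ through $\chi$ modulo $\pm1$.  By the lemma,
$\chi^{(\ell-1)/2}$ is the character of $\Q(\sqrt{q_\ell(t)})$.  Together with
\eqref{eq:1728} this shows that
\begin{equation}
\label{eq:t}
 \delta_E\,\chi^{(\ell-1)/2}\text{ is the character of }\Q(\sqrt t).
\end{equation}

\begin{lemma}[The family of level ten]
\label{lem:J3}
One has $j(E)\in\mathcal J_3$ if and only if $5$ is reducible and
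$\delta_E\in\{\psi_1,\psi_2\}$.  In that case $\{2,5\}$ is obstructed.
\end{lemma}

\begin{proof}
The equivalence follows from \eqref{eq:t} and $\psi_1\psi_2=\kappa_5$.  An
element free at $2$ and $5$ has $\delta_E=1$ and $\psi_1=\psi_2=-1$.
\end{proof}

The same mechanism would give an obstruction of level $26$ if
$\delta_E=\chi^2$ could hold for $\ell=13$.  It cannot.

\begin{lemma}[No family of level twenty-six]
\label{lem:26}
Suppose that $E$ has a rational subgroup of order $13$ whose character
satisfies $\chi^4=1$.  Then $\delta_E\ne\chi^2$, and $\ell$ divides
$[\Q(E[\ell]):\Q]$ for $\ell=3,5,7$.
\end{lemma}

\begin{proof}
The fibre of the cubic subcover is rational, so \eqref{eq:cubic} holds with
$v\in\Q\setminus\{0,1\}$.  If $\delta_E=\chi^2=\chi^6$, then $t$ is a square by
\eqref{eq:t}.  Hence $v$ is the abscissa of a rational point on the genus-two
curve
\[
 Z:\quad y^2=v(v-1)(v^3-4v^2+v+1).
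\]
The function field of $X_1(2,26)$ over $\Q$ contains $v$, $\sqrt{q_{13}}$, and
$\sqrt{j-1728}$, and therefore $\sqrt t$.  So $X_1(2,26)$ covers $Z$, and the
Jacobian of $Z$ has rank zero by (M5).  The curve $Z$ has good reduction at
$3$, and reduction at $3$ is injective on rational torsion.  Thus $Z(\Q)$
injects into $Z(\F_3)$.  The latter has three points, with $v=0,1,\infty$,
because the value at $v=-1$ is a nonsquare modulo $3$.  The three rational
points with $v=0,1,\infty$ are therefore the only ones, a contradiction.

Now write $v=a/b$ in lowest terms.  Then
\[
 t=\frac{a^3-4a^2b+ab^2+b^3}{ab(a-b)}
\]
is also in lowest terms.  For $p\mid ab(a-b)$ it follows that
$v_p(j(E))=-13\,v_p(ab(a-b))$.  If $\ell\nmid[\Q(E[\ell]):\Q]$, then
Lemma~\ref{lem:inertia} makes the pairwise coprime nonzero integers $a$, $b$,
and $a-b$ all $\ell$th powers.  This contradicts Fermat's last theorem for the
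exponents $3,5,7$.
\end{proof}

\section{Free elements at the primes $2$, $3$, and $5$}
\label{sec:small}

We turn to the converse in Theorem~\ref{thm:main}.  Call a finite set $S$ of
primes \emph{admissible} if none of the conditions (i)--(iii) holds for the
product of its members.  Put $\delta:=\delta_E$ if $2\in S$, and $\delta:=1$
otherwise.  By Section~\ref{sec:families}, admissibility is invariant under
isogeny and has the following consequences:
\begin{itemize}
\item the primes of $S\cap\{2,3\}$ are irreducible, and $\chi_1^2,\chi_2^2\ne1$
at every reducible prime of $S$;
\item $\Q(E[2])\ne\Q(\zeta_3,\Delta^{1/3})$ if $\{2,3\}\subseteq S$;
\item $\varepsilon_1,\varepsilon_2\notin\{1,\delta\}$ if $3\in S$ and
$\bar\rho_3(\Gamma)=W$;
\item $\psi_1,\psi_2\notin\{1,\delta\}$ if $5\in S$ is reducible.
\end{itemize}

Call a prime $\ell\geqslant5$ \emph{small} if $\rho_\ell$ is irreducible and
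its image has order prime to $\ell$.  The projective image is then dihedral or
$S_4$.  Indeed, an abelian image would preserve the eigenlines of complex
conjugation, and $A_4$ and $A_5$ have no quadratic character.  In particular,
every element of the projective image is conjugate to its inverse.

The goal of this section is the following.

\begin{proposition}[Admissible subsets of $\{2,3,5\}$]
\label{prop:235}
Let $S\subseteq\{2,3,5\}$ be admissible.  If $5\in S$, assume that $5$ is
reducible or small.  Then some $\sigma\in\Gamma$ is free at $S$.  If
$2\notin S$, one can choose $\sigma$ so that $\rho_\ell(\sigma)$ has $2$-power
order for all $\ell\in S$.
\end{proposition}

\subsection{Reduction to quadratic characters}

Let $\Gamma^\flat$ be the smallest closed normal subgroup of $\Gamma$ with
pro-$2$ quotient.  Every quadratic character is trivial on it.

\begin{lemma}[Adjustment at $2$ and $3$]
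\label{lem:adjust}
Let $S$ be any admissible set, and let $\delta(\sigma)=1$.  If $3\in S$ and
$\bar\rho_3(\Gamma)\ne S_4$, assume that $\sigma$ is free at $3$.  Then
$\sigma\Gamma^\flat$ contains an element free at $S\cap\{2,3\}$.
\end{lemma}

\begin{proof}
If $2\in S$, then $\rho_2(\Gamma^\flat)=A_3$.  If $3\in S$, then
$\bar\rho_3(\Gamma^\flat)$ is $A_4$ for image $S_4$ and is trivial otherwise.
Both cosets of $A_4$ contain permutations without fixed points.  It remains to
show that $\Gamma^\flat$ maps onto $A_3\times A_4$ when $\{2,3\}\subseteq S$
and the image at $3$ is $S_4$.

If not, Goursat's lemma shows that $\rho_2$ and $\bar\rho_3$ modulo $V$ have
the same kernel on $\Gamma^\flat$.  The group $\Gamma$ acts on the common
quotient of order $3$ through both $\delta_E$ and $\kappa_3$, so these
characters agree.  The image of $\Gamma$ in $S_3\times S_4/V$ then has order
$6$.  Hence $\Q(E[2])=\Q(\zeta_3,\Delta^{1/3})$, contrary to admissibility.
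\end{proof}

We shall use the following linear algebra over $\F_2$.  Let $X$ be a finite
list of characters with values $\pm1$, and put
\[
 Y(X):=\{\sigma\in\Gamma:\delta(\sigma)=1\text{ and }\chi(\sigma)=-1
 \text{ for all }\chi\in X\}.
\]
This set is nonempty if and only if no product of an odd number of members of
$X$ lies in $\{1,\delta\}$.  If it is nonempty, a character is identically $-1$
on it if and only if it is such an odd product, up to a factor $\delta$.
Likewise, a character is identically $1$ on it if and only if it is an even
product, up to a factor $\delta$.

\begin{lemma}[Two local restrictions]
\label{lem:local}
If $\bar\rho_3(\Gamma)=D_4$, then $\beta\ne\kappa_5$.  If
$\bar\rho_3(\Gamma)=W$, then $\varepsilon_1$ and $\varepsilon_2$ are unramified
at $5$.
\end{lemma}

\begin{proof}
In both cases $\rho_3(\Gamma)$ is a $2$-group, so inertia at odd primes acts
tamely.  Suppose that $\beta=\kappa_5$.  The image of inertia at $3$ is then a
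cyclic subgroup of $W$.  It contains an odd permutation because $\kappa_3$ is
ramified, so it is generated by a transposition.  Its normalizer in $D_4$ is
$W$.  Hence $\beta$ is trivial on the decomposition group at $3$.  This is
impossible, since $3$ is inert in $\Q(\sqrt5)$.

Now let the image be $W$, and suppose that some $\varepsilon_i$ is ramified at
$5$.  As $\kappa_3$ is unramified there, the image of inertia under $\rho_3$ is
generated by an element of order $4$ above $(12)(34)$.  Since
$5\equiv1\pmod4$, Frobenius at $5$ commutes with this element.  So it lies in a
nonsplit Cartan subgroup of $\GL_2(\F_3)$, which is cyclic of order $8$.  Its
determinant is $-1$, so it has order $8$ and acts as a $4$-cycle.  But $W$
contains no $4$-cycle.
\end{proof}

\subsection{A scalar at five}

\begin{lemma}[The scalar $\pm2$]
\label{lem:two}
Let $S\subseteq\{2,3,5\}$ be admissible, and let $5\in S$ be small.  Then
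$\rho_5(z)=\pm2$ for some $z\in H_5$.
\end{lemma}

\begin{proof}
Let $G$ be the image of $\Gamma$ in
$\prod_{\ell\in S}\bar\rho_\ell(\Gamma)$.  An element $z$ with trivial image
in $G$ lies in $H_5$, and $\rho_5(z)$ is a scalar with square $\omega_5(z)$.
It therefore suffices to show that $\omega_5$ does not factor through $G$.
Suppose that it does.

Each factor $\bar\rho_\ell(\Gamma)$ is $A_3$, $S_4$, or dihedral of order
$4,6,8$, or $12$.  The kernel of its maximal $2$-group quotient is trivial,
$A_3$, or $A_4$, and the chief factors in this kernel have order $3$ or $4$.
Chief factors of a $2$-group have order $2$.  Hence $\omega_5$ factors through
the image of $G$ in the product of these maximal $2$-group quotients.  Each of
them is elementary abelian, unless the factor itself is $D_4$.

If $\kappa_5(\sigma)=-1$, then $\omega_5(\sigma)$ has order $4$.  So $\sigma$
has order $4$ in a factor equal to $D_4$.  The set $\{\kappa_5=-1\}$ has Haar
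measure $1/2$, whereas the elements of order $4$ in one such factor form a set
of measure $1/4$.  It follows that $3\in S$, that $\bar\rho_3(\Gamma)=D_4$, and
that $\kappa_5=-1$ on the whole preimage of the $4$-cycles.  Thus $\kappa_5$
factors through $\bar\rho_3$ and is nontrivial on the $4$-cycles.  The only
such characters are $\kappa_3$ and $\beta$, contrary to Lemma~\ref{lem:local}.
\end{proof}

\subsection{Construction of the free element}

\begin{proof}[Proof of Proposition~\ref{prop:235}]
A matrix free at $3$ has order $4$ or $8$, and $\rho_5(\Gamma)$ is a $2$-group
when $5$ is reducible.  So the last assertion needs attention only when $5$ is
small.

\smallskip
\emph{Case 1: $5\notin S$.}  If $3\notin S$ or $\bar\rho_3(\Gamma)=S_4$, take
$\sigma=1$.  For image $D_4$, take the square of an element acting as a
$4$-cycle.  For image $W$, take $\sigma\in Y(\varepsilon_1,\varepsilon_2)$,
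which is nonempty by admissibility.  Then apply Lemma~\ref{lem:adjust}.  Except
for image $W$, the resulting element is killed by every quadratic character.

\smallskip
\emph{Case 2: $5\in S$ is reducible.}  The set $Y=Y(\psi_1,\psi_2)$ is
nonempty.  By Lemma~\ref{lem:adjust}, we need only find an element of $Y$ that
is free at $3$, assuming that $3\in S$ has image $D_4$ or $W$.

Let the image be $D_4$.  Suppose that every element of $Y$ acts as a
transposition.  Then $\kappa_3=-1$ and $\beta=1$ on $Y$.  Hence
$\kappa_3\in\{\psi_i,\delta\psi_i\}$ for some $i$, and
$\beta\in\langle\delta,\kappa_5\rangle$.  At complex conjugation $c$ one has
$\kappa_3(c)=-1$ and $\psi_i(c)=\beta(c)=\kappa_5(c)=1$.  The first relation
forces $\delta(c)=-1$, and the second then forces $\beta=\kappa_5$.  This
contradicts Lemma~\ref{lem:local}.  So some $\sigma\in Y$ is not a
transposition.  Either it is free at $3$, or $\bar\rho_3(\sigma)=1$.  In the
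second case, multiply it by a commutator acting as $(12)(34)$.

Let the image be $W$.  Then $\rho_3$ is abelian over $\Q(\sqrt{-3})$, so (M4)
applies.  The value $j=0$ is excluded because $J_5$ has no rational zero.
After an isogeny we may therefore assume that $v_2(j(E))$ is negative and odd.
Then $\delta_E$ is ramified at $2$, while the $\varepsilon_i$ and $\psi_i$ are
unramified there by Lemma~\ref{lem:inertia}.  Consequently
$Y(\varepsilon_1,\varepsilon_2,\psi_1,\psi_2)$ can be empty only if one of the
odd products
\[
 \varepsilon_i,\qquad\psi_i,\qquad\kappa_3\psi_i,\qquad\kappa_5\varepsilon_i
\]
is trivial.  The first two are nontrivial by admissibility.  The third is $-1$
at $c$, and the fourth is ramified at $5$ by Lemma~\ref{lem:local}.

\smallskip
\emph{Case 3: $5\in S$ is small.}  Let $z$ be as in Lemma~\ref{lem:two}.  If
neither $\sigma$ nor $\sigma z$ is free at $5$, then the eigenvalues of
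$\rho_5(\sigma)$ have squares $1$ and $-1$, so $\bar\rho_5(\sigma)$ has order
$4$.  It therefore suffices to find $\sigma$ that is free at $S\cap\{2,3\}$ and
for which $\bar\rho_5(\sigma)$ does not have order $4$.  When $2\notin S$, we
may then replace $\sigma$ by $\sigma^3$ before using $z$; this gives the last
assertion of the proposition.

The group $\PSL_2(\F_5)$ has no element of order $4$, so $\kappa_5(\sigma)=1$
is enough.  By Case 1 and Lemma~\ref{lem:adjust}, we are left with the
situation where $3\in S$ has image $W$ and $\kappa_5=-1$ on
$Y=Y(\varepsilon_1,\varepsilon_2)$.  Then
$\kappa_5\in\{\varepsilon_i,\delta\varepsilon_i\}$ for some $i$.  By
Lemma~\ref{lem:local}, $\delta$ is ramified at $5$.

If $E$ had potentially good reduction at $5$, an inertia element with
$\delta=-1$ would act through an automorphism of order $4$.  Its image in $W$
would be $(12)(34)$, contrary to Lemma~\ref{lem:local}.  So $E$ is a quadratic
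twist of a Tate curve over $\Q_5$.  As $\rho_5(\Gamma)$ has order prime to $5$,
the decomposition group at $5$ acts by $\pm\operatorname{diag}(\omega_5,1)$.
Its projective image is cyclic of order $4$.  Hence $\bar\rho_5(\Gamma)$ is
$D_4$ or $S_4$.

If it is $D_4$, let $\xi$ be the quadratic character whose kernel is the
preimage of the cyclic subgroup of order $4$.  Then $\xi$ is trivial on the
decomposition group at $5$, whereas $\delta$, $\kappa_3$, and $\delta\kappa_3$
are not.  So $\xi\notin\langle\delta,\varepsilon_1\varepsilon_2\rangle$, and
some $\sigma\in Y$ has $\xi(\sigma)=-1$.  Lemma~\ref{lem:adjust} now gives an
element free at $\{2,3\}$ whose image under $\bar\rho_5$ has order $2$.

If it is $S_4$, take any $\sigma$ free at $\{2,3\}$.  The second derived
subgroup of $\Gamma$ is killed by $\rho_2$ and $\bar\rho_3$, and $\bar\rho_5$
maps it onto $V$.  Every coset of $V$ in $S_4$ contains an element whose order
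is not $4$.
\end{proof}

\section{Primes greater than five and the proof of the classification}
\label{sec:large}

We now assume that $S$ is both admissible and minimal obstructed, and we derive
a contradiction.  After limiting the primes in $S$, we separate the characters
of odd order from the rest of the Galois action.

\subsection{The remaining primes}

\begin{lemma}[Shape of a minimal obstructed set]
\label{lem:shape}
Every prime $\ell\geqslant5$ in $S$ is reducible or small, and the small primes
of $S$ lie in $\{5,7,13\}$.
\end{lemma}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:full}.  Let $\ell\in S$ be
small, and choose $\tau_\ell$ in inertia at $\ell$ such that
$\omega_\ell(\tau_\ell)$ generates $\F_\ell^\times$.  By the first assertion,
$\rho_{\ell'}(\Gamma)$ has no nontrivial unipotent element for $\ell'\in S$
with $\ell'\geqslant5$.  Lemma~\ref{lem:inertia} therefore gives
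$\tau_\ell^6\in H_\ell$.  Since $\ell$ is not removable,
Lemma~\ref{lem:scalars} gives $\omega_\ell(\tau_\ell)^{24}=1$.  Thus
$\ell-1\mid24$.
\end{proof}

Let $U$ be the set of small primes in $S\cap\{7,13\}$, and keep the elements
$\tau_\ell$ for $\ell\in U$.  By (M2), $S$ has at most one reducible prime
$\ell_0\geqslant7$.  Thus $S\subseteq\{2,3,5\}\cup U\cup\{\ell_0\}$.  We attach
the following characters of odd order to $S$.
\begin{itemize}
\item For $\ell\in U$, let $\eta_\ell$ be the cubic character whose square is
the odd-order part of $\omega_\ell$.  Put
$\rho_\ell^0:=\eta_\ell^{-1}\otimes\rho_\ell$.
\item If $\ell_0$ exists, write its two characters as
$\chi_i=\lambda_i\chi_i^0$, with $\lambda_i$ of odd order and $\chi_i^0$ of
$2$-power order.
\item If $2\in S$ and $\rho_2(\Gamma)=A_3$, regard $\rho_2$ as a cubic
character $\phi$.
\end{itemize}
Let $\mathcal A$ be the image of $\Gamma$ under the product of those
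$\eta_\ell,\lambda_i,\phi$ that are defined.  Let $\mathcal B$ be its image
under the product of the $\rho_\ell^0$, the $\chi_i^0$, and the $\rho_\ell$
with $\ell\in S\cap\{2,3,5\}$, where $\rho_2$ is omitted if $\phi$ is defined.

\begin{lemma}[Independence of the odd-order characters]
\label{lem:product}
The map $\Gamma\to\mathcal A\times\mathcal B$ is surjective.
\end{lemma}

\begin{proof}
The group $\mathcal A$ is abelian of odd order.  By Goursat's lemma, it is
enough to show that $\mathcal B$ has no central chief factor of odd order.
Each chief factor of $\mathcal B$ is $\Gamma$-isomorphic to a chief factor of
the image of one of the representations defining $\mathcal B$.  All their
determinants have $2$-power order, so the scalars in each image form a
$2$-group.  Modulo scalars, each image is a $2$-group, a dihedral group, or
$S_4$.  None of these has a central chief factor of odd order.
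\end{proof}

\subsection{Isogeny characters of $2$-power order}

\begin{lemma}[Nontrivial odd-order parts]
\label{lem:odd}
If $\ell_0$ exists, then $\lambda_1\ne1$ and $\lambda_2\ne1$.
\end{lemma}

\begin{proof}
Suppose that $\chi_1$ has $2$-power order.  After an isogeny, $\chi_1$ is the
character of a rational subgroup of $E$.  Since $\chi_1^2\ne1$, we have
$\ell_0\equiv1\pmod4$, so $\ell_0\in\{13,17,37\}$.  For $\ell_0=37$ the
character $\chi_1^2$ is quadratic.  A point of order $37$ then has its
$x$-coordinate in a quadratic field and is rational on a twist over that field.
This contradicts (M1).

In the other two cases, every odd prime $\ell\in S\setminus\{\ell_0\}$ divides
$[\Q(E[\ell]):\Q]$.  For $\ell_0=13$ this is Lemma~\ref{lem:26}.  For
$\ell_0=17$ it follows from Lemma~\ref{lem:inertia}, since (M2) gives
$v_2(j(E))\in\{-1,-17\}$.  So $S$ has no small prime, and by (M2) it has no
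other reducible prime.  Therefore $S\subseteq\{2,3,\ell_0\}$, and
$\bar\rho_3(\Gamma)=S_4$ if $3\in S$.

Let $\ell_0=17$.  A group is not the union of two proper subgroups, so some
$\sigma$ is free at $17$.  The character $\delta_E$ is ramified at $2$, while
$\chi_1^2$ and $\chi_2^2$ are not.  Multiplying by an inertia element at $2$,
we may assume that $\delta(\sigma)=1$.  Both $\chi_i$ are trivial on
$\Gamma^\flat$, so Lemma~\ref{lem:adjust} gives an element free at $S$.

Let $\ell_0=13$.  The quadratic character $\chi_1^2$ differs from $1$ and
$\delta$, by admissibility and Lemma~\ref{lem:26}.  So Lemma~\ref{lem:adjust}
gives an element free at $S\cap\{2,3\}$ with $\chi_1^2=-1$.  The character
$\lambda_2$ is the cubic part of $\omega_{13}$ and is nontrivial.  By
Lemma~\ref{lem:product} we can change the $\mathcal A$-component so that
$\lambda_2$, and $\phi$ if it is defined, take values different from $1$.  The
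new element is free at $S$.  In both cases $S$ is not obstructed, a
contradiction.
\end{proof}

\subsection{Choice of the odd-order component}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:criterion}, $L_{E,k}$ is arithmetically exceptional exactly when
the set of prime divisors of $k$ is not obstructed.  If (i) holds, this set is
obstructed.  If (i) fails and (ii) or (iii) holds, it is obstructed by
Lemmas~\ref{lem:J1}, \ref{lem:J2}, and~\ref{lem:J3}.  For the converse, suppose
that there is an admissible minimal obstructed set $S$, and use the notation
above.

We first choose $g\in\mathcal B$.  If $\phi$ is not defined, let $g$ be the
image of an element free at $S\cap\{2,3,5\}$, as given by
Proposition~\ref{prop:235}.  If $\phi$ is defined, apply the proposition to
$S\cap\{3,5\}$.  The matrices it provides have $2$-power order, so odd powers
of the element remain free at $S\cap\{3,5\}$.  Passing to such a power, we take
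its image $g$ to have $2$-power order.

By Lemma~\ref{lem:product}, we obtain an element free at $S$ once we find
$a\in\mathcal A$ such that
\begin{enumerate}
\item[(a)] those of $\lambda_1(a)$, $\lambda_2(a)$, $\phi(a)$ that are defined
differ from $1$;
\item[(b)] for each $\ell\in U$, the matrix $\eta_\ell(a)\rho_\ell^0(g)$ has no
eigenvalue $\pm1$.
\end{enumerate}
Each eigenvalue of $\rho_\ell^0(g)$ excludes at most one of the three values of
$\eta_\ell(a)$, so some value is allowed by (b).  If $\phi$ is defined, both
nontrivial values are allowed.

Let $a_\ell\in\mathcal A$ be the image of $\tau_\ell$.  Then
$\eta_\ell(a_\ell)\ne1$, and $\eta_{\ell'}(a_\ell)=1$ for $\ell'\ne\ell$.  Let
$U_1$ be the set of $\ell\in U$ at which $E$ has potentially good reduction and
$\tau_\ell$ acts through an automorphism of order $3$ or $6$.  By
Lemma~\ref{lem:inertia}, the characters $\lambda_1,\lambda_2,\phi$ are all
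nontrivial on $a_\ell$ if $\ell\in U_1$, and all trivial on it otherwise.  For
$\ell\in U\setminus U_1$ we can thus arrange (b) at the end, by multiplying by
a power of $a_\ell$.  It remains to satisfy (a), together with (b) for
$\ell\in U_1$.

Suppose that $U_1$ is empty.  By Lemma~\ref{lem:odd}, condition (a) asks us to
avoid at most three proper subgroups of $\mathcal A$.  Each has index at least
$3$ and all contain the identity, so this is possible.

Suppose that $U_1$ is nonempty and $\ell_0$ does not exist.  If $\phi$ is not
defined, a product of powers of the $a_\ell$ works.  If $\phi$ is defined, take
$a=a_\ell$ when $U_1=\{\ell\}$.  When $U_1=\{7,13\}$, take
$a=a_7a_{13}^{\pm1}$, with the sign chosen so that $\phi(a)\ne1$.

Finally, suppose that $U_1$ is nonempty and $\ell_0$ exists.  Each
$\ell\in U_1$ has $v_\ell(j(E))>0$.  By the table in (M2), $U_1=\{\ell\}$ and
\[
 (\ell_0,\ell)\in\{(13,7),(37,7),(7,13)\}.
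\]
Both $a_\ell$ and $a_\ell^{-1}$ satisfy (a).  One of them satisfies (b), unless
the eigenvalues of $\rho_\ell^0(g)^2$ are the two primitive cube roots of
unity.  Assume that they are.

Let $\ell=7$.  Elements of order $4$ in $\PGL_2(\F_7)$ lie in $\PSL_2(\F_7)$,
and hence so does every subgroup $S_4$.  Since $\omega_7$ is surjective,
$\bar\rho_7(\Gamma)$ is therefore dihedral.  The preimage of its cyclic
subgroup of index $2$ is abelian and contains $\rho_7^0(g)^2$, so it preserves
the two $\F_7$-rational eigenlines of that matrix.  Hence $E$ has a cyclic
isogeny of degree $7\ell_0\in\{91,259\}$ over a quadratic field.  Moreover $E$
has no CM: of the thirteen rational CM $j$-invariants only $0$ is divisible by
$7$, and $j(E)\ne0$ because $E$ has a rational isogeny of degree $13$ or $37$.
This contradicts (M3).

Let $\ell=13$.  Choose $\sigma\in\Gamma$ with image $(a_{13},g)$.  It is free
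at $S\setminus\{13\}$, and the eigenvalues of $\rho_{13}(\sigma)^2$ are cube
roots of unity.  As $13\in U_1$, the element $\tau_{13}^3$ lies in $H_{13}$.
Its determinant has order $4$, so Lemma~\ref{lem:scalars} gives
$\gamma\in H_{13}$ for which $\rho_{13}(\gamma)$ is a scalar with square $-1$.
The eigenvalues of $\rho_{13}(\sigma\gamma)^2$ are then negatives of cube roots
of unity.  So $\sigma\gamma$ is free at $S$.

Thus no admissible set is obstructed.
\end{proof}

\section{Latt\`es maps of arbitrary signature}
\label{sec:all}

To prove Theorem~\ref{thm:all}, we lift a Latt\`es map to an isogeny over $\Q$
and study the action of Frobenius on its kernel.  We use the following result
of Fan \cite[Theorem~1.4]{Fan26}.

\begin{proposition}[Fan's kernel criterion]
\label{prop:fan}
Let $\varphi:E\to E'$ be a separable isogeny over $\F_q$, equivariant for
faithful actions of a finite group $\Lambda$ by automorphisms of the underlying
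curves over $\overline{\F}_q$.  Assume that the group acting on $E$ is
normalized by the Frobenius $\mathcal F$ and does not consist only of
translations.  Then $E/\Lambda\to E'/\Lambda$ is bijective on $\F_q$-points if
and only if $\mathcal F-u$ is injective on $\ker\varphi$ for the linear part
$u$ of every element of $\Lambda$.
\end{proposition}

\begin{lemma}[A lift over $\Q$]
\label{lem:lift}
Let $f\in\Q(X)$ be a Latt\`es map of degree $n$, with associated cyclic cover
$\pi$ of degree $m$.  There are models $E\to\PP^1$ and $E'\to\PP^1$ of $\pi$
over $\Q$, with $E$ and $E'$ elliptic curves, and a $\Q$-isogeny
$\varphi:E\to E'$ of degree $n$ that lifts $f$.  Its kernel $N$ is stable under
$\mu_m\subseteq\operatorname{Aut}(E)$.  For almost all $p$, the map $f$
permutes $\PP^1(\F_p)$ if and only if $\mathcal F-u$ is injective on $N$ for
all $u\in\mu_m$.
\end{lemma}

\begin{proof}
The ramification index of $\pi$ above a point is the least common multiple of
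the local degrees of the iterates of $f$ above that point \cite[\S4]{Mil06}.
So the branch data are Galois invariant.  They determine the cyclic cover,
because its Kummer exponents must be $(1,1,1,1)$, $(1,1,1)$, $(2,1,1)$, or
$(3,2,1)$, up to a unit modulo $m$.  Thus $\pi$ is defined over
$\overline\Q$ and is isomorphic to all its Galois conjugates.

Choose $x_0\in\Q$ with $x_0,f(x_0)\notin P_f$.  A Galois cover with a marked
unramified point has no nontrivial automorphism.  Marking a point above $x_0$,
respectively above $f(x_0)$, therefore gives models $E$ and $E'$ over $\Q$,
with the marked points as origins.  Exactly one lift of $f$ takes the first
origin to the second, so this lift $\varphi$ is defined over $\Q$.  Comparing
linear parts shows that it is equivariant for the two deck groups, each of
which is identified with $\mu_m$ in this way.  Now reduce modulo $p$ and apply
Proposition~\ref{prop:fan}.
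\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
We use the notation of Lemma~\ref{lem:lift}.

Let $m=2$.  The two models are quadratic twists of each other, and $E$ is a
quadratic twist of the Jacobian in the statement, which does not affect
\eqref{eq:criterion}.  There is an isomorphism of elliptic curves
$\iota:E'\to E$ over $\overline\Q$ whose Galois conjugates are $\pm\iota$.  The
endomorphism $\alpha=\iota\varphi$ has kernel $N$, and its conjugates are
$\pm\alpha$.  If $\alpha\in\Z$, then $N=E[\alpha]$ and $n=\alpha^2$.  Otherwise
complex conjugation sends $\alpha$ to $\bar\alpha\ne\alpha$, so
$\bar\alpha=-\alpha$ and $\alpha^2=-n$.  Then $\alpha$ induces an isomorphism
$E[n]/N\to N$ that commutes with $\mathcal F^2$.  In both cases
$\mathcal F^2-1$ is injective on $N$ if and only if it is injective on $E[n]$.
This proves (1).

Let $m>2$, so that $N$ is a module over $\Z[\mu_m]$.  If $p\equiv-1\pmod m$,
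then $\mathcal Fu=u^{-1}\mathcal F$ for $u\in\mu_m$.  Hence $u^{-1}\mathcal F$
has trace zero, and $\mathcal F-u$ has degree $p+1$.  When $\gcd(n,2m)=1$,
Dirichlet's theorem gives infinitely many such $p$ with $p\equiv1\pmod n$.
For these $\gcd(p+1,n)=1$, so $f$ is arithmetically exceptional.

If $m=4$ and $n$ is even, then $N$ contains $E[1+i]$, which has order $2$ and
is fixed by $\mathcal F$.  If $m\in\{3,6\}$ and $n$ is even, then $N$ contains
$E[2]$, on whose nonzero points $\mu_3$ is transitive.  If $m=6$ and $3\mid n$,
then $N$ contains $E[\sqrt{-3}]$, on which $\mathcal F$ acts by $\pm1$.  In
each case the criterion fails for almost all $p$.  This proves (2) and (3), and
it proves (4) unless $n$ is an odd multiple of $3$.

Let $m=3$, and let $n$ be an odd multiple of $3$.  Over $\overline\Q$, the
lift of $f$ is an affine self-map with linear part $\alpha\in\Z[\mu_3]$.  The
cube of an invariant differential descends to a cubic differential on $\PP^1$
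with divisor $-2P_f$.  After scaling, this differential is defined over $\Q$,
and $f$ multiplies it by $\alpha^3$.  Hence $\alpha^3\in\Q$, so
$\alpha\in\mu_3\Z$.  Therefore $N=E[k]$ with $n=k^2$.

For $p\equiv2\pmod3$, the kernel of $\mathcal F-1$ has order $p+1$ and meets
$E[3]$ nontrivially.  So only primes that split in $F=\Q(\sqrt{-3})$ matter.
The group $\Gamma_F=\Gal(\overline\Q/F)$ acts on $E[\mathfrak l]$ by a
character $\chi_{\mathfrak l}$, for each prime $\mathfrak l$ of $\Z[\mu_3]$.
By Chebotarev's theorem, $f$ is arithmetically exceptional if and only if some
$\sigma\in\Gamma_F$ satisfies $\chi_{\mathfrak l}(\sigma)^3\ne1$ for all
$\mathfrak l\mid k$.

The three ramification points of $E\to\PP^1$ form a coset of $E[\sqrt{-3}]$.
An affine permutation of $\F_3$ has sign equal to its linear part.  Hence
$\theta:=\chi_{\sqrt{-3}}$ is the character of $F(\sqrt D)/F$.  The curve $E$
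is a twist, by a character $\xi:\Gamma_F\to\mu_6$, of the curve
$E_0:y^2=x^3+16$ of conductor $27$.  The group $E_0[\sqrt{-3}]$ is pointwise
rational, so $\theta=\xi^3$.  For $\mathfrak l\nmid3$ we therefore have
$\chi_{\mathfrak l}^3=\theta\nu_{\mathfrak l}$, where $\nu_{\mathfrak l}$ is
the cube of the character on $E_0[\mathfrak l]$.  The conditions become
\begin{equation}
\label{eq:333}
 \theta(\sigma)=-1,\qquad
 \nu_{\mathfrak l}(\sigma)\ne-1
 \quad\text{for all }\mathfrak l\mid k\text{ with }\mathfrak l\nmid3.
\end{equation}

By the theory of complex multiplication, inertia at $\mathfrak l\nmid3$ acts on
$E_0[\mathfrak l]$ through the full group $(\Z[\mu_3]/\mathfrak l)^\times$, and
it acts trivially on $E_0[\mathfrak l']$ for $\mathfrak l'\ne\mathfrak l$.  If
$\mathfrak l$ has norm greater than $7$, the square of a suitable inertia
element changes $\nu_{\mathfrak l}$ and no other character in \eqref{eq:333}.
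Such primes impose no restriction.  As $k$ is odd, this leaves only the two
primes above $7$.

If $7\nmid k$, then \eqref{eq:333} is solvable exactly when $\theta\ne1$, that
is, when $D\notin\{1,-3\}$.  If $7\mid k$, the two characters $\nu,\nu'$ above
$7$ are quadratic, and \eqref{eq:333} is solvable exactly when
$\theta\notin\{1,\nu,\nu',\nu\nu'\}$.  Each of $\nu,\nu'$ is ramified at just
one prime above $7$, whereas $\theta$ is ramified at both or at neither.
Finally, $\nu\nu'=\omega_7^3$ is the character of $F(\sqrt{-7})/F$.  It equals
$\theta$ exactly when $D\in\{-7,21\}$.  This proves (4).
\end{proof}

\section{Explicit examples: obstructions of composite level}
\label{sec:examples}

The first example shows that each of the three families gives obstructions
that do not come from a single prime.  The second illustrates the obstruction
at $21$.

\begin{example}[One curve from each family]
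\label{ex:families}
Counting points modulo $p$ and using $N_2(E,p)=(p+1)^2-a_p^2$ gives the
following table.
\[
\begin{array}{c|l|c|c|c|c}
\text{family}&\multicolumn{1}{c|}{E}&j(E)&\ell&
\text{odd value}&\text{value prime to }\ell\\ \hline
\mathcal J_1,\ u=1&y^2=x^3-36x+84&-2^{10}3^4&3&N_2(E,13)=195&N_2(E,5)=32\\
\mathcal J_2,\ u=2&y^2=x^3-2331x-52022&-(63/4)^3&3&N_2(E,5)=27&N_2(E,13)=196\\
\mathcal J_3,\ t=1&y^2=x^3-444x+2738&2^{12}&5&N_2(E,7)=55&N_2(E,19)=364
\end{array}
\]
In each row, one Frobenius element is free at $2$ and another is free at
$\ell$.  So $L_{E,2}$ and $L_{E,\ell}$ are arithmetically exceptional.  By
Theorem~\ref{thm:main}, their composite $L_{E,2\ell}$ is not.
\end{example}

\begin{proof}[Proof of Corollary~\ref{cor:six}]
The first assertion follows from Theorem~\ref{thm:main}, since $\ell\leqslant7$
in condition (i).  For the second, fix a row of Example~\ref{ex:families},
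writing $t=u^2$ in the third.  Let $u$ vary over the rational numbers that are
$p$-adically close to the listed value at both listed primes.  The curve
$y^2=x^3+3j(1728-j)x+2j(1728-j)^2$ depends continuously on $u$, so a fixed
quadratic twist of it has the same reductions at these primes as the listed
curve.  The argument of the example applies to all these curves, and they have
infinitely many $j$-invariants.
\end{proof}

\begin{example}[An obstruction at $21$]
Let $E:y^2=x^3-7$, and define $f_k\in\Q(X)$ by $f_k(y(P))=y([k]P)$.  These maps
have signature $(3,3,3)$ and postcritical set $\{\infty,\pm\sqrt{-7}\}$, so
$D=-7$.  By Theorem~\ref{thm:all}, both $f_3$ and $f_7$ are arithmetically
exceptional, but $f_{21}=f_3\circ f_7$ is not.

This can be seen directly.  For large $p$, the map $f_3$ permutes
$\PP^1(\F_p)$ only if $p\equiv1\pmod3$ and $-7$ is a nonsquare modulo $p$.  By
quadratic reciprocity, $p$ is then a nonsquare modulo $7$.  The two eigenvalues
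of Frobenius on $E[7]$ lie in $\F_7$ and have product $p$, so one of them is a
square.  The nonzero squares in $\F_7$ are the cube roots of unity.  Hence
$f_7$ does not permute $\PP^1(\F_p)$.
\end{example}

\section{Concluding remarks}

At the primes $2$ and $3$, condition (i) of Theorem~\ref{thm:main} holds for an
isogenous curve only if it holds for $E$ itself.  Hence Odaba\c{s}'s original
statement is true for all $E/\Q$ whenever $k$ is divisible by none of $5$, $6$,
and $7$.  If the torsion condition is imposed on the whole isogeny class, the
statement is true whenever $k$ is divisible by neither $6$ nor $10$.  For the
remaining $k$, the three families supply the complete correction.

Over a general number field, Theorem~\ref{thm:uniform} gives a bound but not a
list.  The class number enters its proof only through isogeny characters with
an everywhere unramified power.  We have not shown that $M$ can be chosen in
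terms of $r$ and $[K:\Q]$ alone.

\end{document}
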